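\documentclass[twocolumn,amsmath,amssymb,floatfix,nofootinbib,10pt]{revtex4}
\usepackage{slashed}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\begin{document}
\title{Line-shape-independent bounds on the $B_{\ell4}$ and $B_{\ell6}$ decays through $b_1(1235)$ from light-cone sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite width of $b_1(1235)$ was recently reported to reduce the rate of $B\to b_1(1235)(\to\omega\pi)\ell\nu_\ell$ to about $1/3$ of its narrow-width value. We study this ratio, $R$, without choosing a line shape. Using a tensor current that couples only to $I^G(J^P)=1^+(1^+)$ states, we derive light-cone sum rules for all four $B\to\omega\pi$ helicity form factors in this wave and calculate their leading-order spectral densities. When their weights are matched to the two-point sum rule, the multi-body rate at large recoil, summed over the channels of this wave, equals the narrow-width rate plus a squared norm. Thus $R\ge1$ for each helicity and lepton flavor, for any line shape, $S$--$D$ mixture or nonresonant background. Conventional Borel weights give $R\ge0.85$ for a spectrum starting at the $\omega\pi$ threshold. Under resonance dominance with mass-independent production amplitudes, the matched sum rules give $1\le R\le1.11$, still for any line shape. We also give a sufficient condition for the lower bound to hold for the total rate, and leading-order estimates of the partial $B_{\ell4}$ and $B_{\ell6}$ branching fractions.
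\end{abstract}
\maketitle

\section{Introduction}

Excited light mesons are observed only through their decay products, whereas their weak transition form factors (TFFs) are usually calculated as if they were stable. Relating the two descriptions requires a finite-width correction. This correction is normally taken from a model of the line shape, whose uncertainty is hard to assess. It is therefore useful to know what follows from QCD correlation functions alone.

The $b_1(1235)$ is a suitable case. Its mass and width are $1229.5\pm3.2$~MeV and $142\pm9$~MeV~\cite{PDG}, and it decays mainly to $\omega\pi$ with an amplitude ratio $|D/S|\simeq0.27$~\cite{E852}. Lattice QCD at a heavier pion mass assigns about $95\%$ of the width to this channel~\cite{Woss}. BESIII has observed $D^0\to b_1(1235)^-e^+\nu_e$~\cite{BESIII}, and the angular distribution of the cascade has been derived with a Breit-Wigner propagator~\cite{ZengMa}. For $B$ mesons, Yang {\it et al.}~\cite{Source} studied the $B_{\ell4}$ decay $B\to b_1(\to\omega\pi)\ell\nu_\ell$ and the $B_{\ell6}$ decay in which $\omega\to\pi^+\pi^-\pi^0$ follows. Taking ${\cal B}(b_1\to\omega\pi)=1$, they found $1.22\times10^{-4}$ for the four-body $B^0$ electron mode and $3.33\times10^{-4}$ for the three-body one. They interpreted the ratio, $0.37$, as evidence for a large finite-width effect.

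The $B\to b_1$ TFFs have been obtained from light-cone sum rules (LCSRs) with light-cone distribution amplitudes (LCDAs) of the $b_1$~\cite{Yang,Sun,Zeng,Zuo,Source}. Sum rules with $B$-meson LCDAs~\cite{KMO} have reached next-to-leading order for axial-vector mesons~\cite{DiLiu}. All these TFFs refer to a stable meson. In addition, the leading-twist currents of Ref.~\cite{DiLiu} do not isolate the $b_1$ channel: the axial current has the opposite $G$-parity, and the tensor current also couples to the $\rho$~\cite{BB}.

The closest earlier work is that of Cheng, Khodjamirian and Virto on $B\to\pi\pi$~\cite{CKV} and of Descotes-Genon, Khodjamirian and Virto on $B\to K\pi$~\cite{DKV}. They replaced the pole in a $B$-meson LCSR by two-meson states, and we adopt this idea. Such a sum rule fixes only a weighted integral of the form factor, so resonance models were used to obtain rates. In this way Ref.~\cite{DKV} found a $20\%$ enhancement for the $K^*$. For $\pi\pi$ the line-shape model can be replaced by measured phase shifts~\cite{HKT}, but no comparable input exists for $\omega\pi$.

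In this work we show that a lower bound on the rate needs no model. The LCSR gives the scalar product of two vectors, the two-point sum rule gives the norm of the first, and the decay rate is the squared norm of the second. Positivity arguments of this kind are familiar from dispersive bounds~\cite{Lellouch}, H\"older inequalities for sum rules~\cite{Holder} and the form-factor bootstrap~\cite{Boot}. To our knowledge they have not been used to bound the finite-width correction to an LCSR, and sum rules for the $1^+$ wave of $B\to\omega\pi$ have not been given before.

Section~\ref{sec:framework} derives the decay width, the sum rules and the bounds. Section~\ref{sec:analysis} evaluates them and compares with Ref.~\cite{Source}, and Section~\ref{sec:summary} is a summary. The light-cone expansion is carried out in Appendix~\ref{appA}.

\section{Theoretical Framework}\label{sec:framework}

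We consider $\bar B^0(p)\to X^+(k)\ell^-\bar\nu_\ell$ in the isospin limit, with $q=p-k$, $s=k^2$ and $J^\nu=\bar u\gamma^\nu(1-\gamma_5)b$. The conjugate mode has the same rate. At fixed $q^2$ we write
\begin{equation}
\lambda(s)=(s_+-s)(s_--s),\quad s_\pm=(m_B\pm\sqrt{q^2})^2 .
\end{equation}
Amplitudes for producing hadrons of total momentum $k$ have the positive scalar product
\begin{equation}
\langle a,b\rangle=\frac1{2\pi}\sum_X\int d\Phi_X\,a^*(X)\,b(X),
\label{eq:sp}
\end{equation}
where the phase space $d\Phi_X$ includes $(2\pi)^4\delta^4(k-p_X)$. States of different $J^P$ or helicity are orthogonal. Let ${\cal H}_s$ be the space of states with $I^G(J^P)=1^+(1^+)$ and one fixed helicity $\Lambda$. Rotations identify the three helicity copies. The $\omega\pi$ part of ${\cal H}_s$ consists of the $S$ and $D$ waves,
\begin{equation}
\langle a,b\rangle=\frac{p^*}{8\pi^2\sqrt s}\,(a_S^*b_S+a_D^*b_D)+\dots,
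\end{equation}
where $p^*$ is the breakup momentum and the dots stand for all other channels. A stable meson of mass $m$ would give $a^*b\,\delta(s-m^2)$.

Let $e_a$, with $a=+,-,0,t$, be the polarization vectors of the virtual $W$. The helicity form factors
\begin{equation}
h_a(s,q^2)=e^*_{a\nu}\langle X,\Lambda_a|J^\nu|\bar B^0\rangle
\end{equation}
are vectors in ${\cal H}_s$, with $\Lambda_\pm=\pm1$ and $\Lambda_0=\Lambda_t=0$. Each basis state of ${\cal H}_s$ transforms as a spin-one particle of mass $\sqrt s$. Summing the usual helicity formula~\cite{KS} over these states gives
\begin{align}
\frac{d^2\Gamma}{ds\,dq^2}&={\cal N}\sqrt{\lambda(s)}\sum_a c_a\|h_a\|^2,
\label{eq:rate}\\
{\cal N}&=\frac{G_F^2|V_{ub}|^2q^2}{192\pi^3m_B^3}\Big(1-\frac{m_\ell^2}{q^2}\Big)^2,\nonumber
\end{align}
with $c_{\pm}=c_0=1+m_\ell^2/(2q^2)$ and $c_t=3m_\ell^2/(2q^2)$. For a mass window $s<s_0$ with $s_0<s_-$, we thus have
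\begin{equation}
\frac{d\Gamma}{dq^2}={\cal N}\sum_ac_aW_a,\quad
W_a=\int_0^{s_0}\!ds\,\sqrt\lambda\,\|h_a\|^2 .
\label{eq:W}
\end{equation}
The $B_{\ell4}$ rate in this wave is a fraction $\eta$ of Eq.~\eqref{eq:W}, and Ref.~\cite{Source} corresponds to $\eta=1$. Other $\omega\pi$ waves, and masses above the window, can only add to the observed rate.

To constrain $h_a$ we interpolate the hadrons by
\begin{equation}
j^\mu=k_\alpha\,\bar d\sigma^{\mu\alpha}\gamma_5u .
\end{equation}
In the rest frame of $k$ we have $j^0=0$, and $j^i\propto\epsilon^{ijl}\bar d\sigma^{jl}u$ is an axial vector with $G=+1$. The current therefore couples only to ${\cal H}_s$. In particular, the $\rho$ and the $P$-wave $\omega\pi$ states drop out. We define $T(s)\in{\cal H}_s$ by
\begin{equation}
\langle X,\Lambda|j^{\mu\dagger}|0\rangle=s\,T(s)\,\varepsilon_\Lambda^{\mu*},\quad
\rho_T(s)=\|T(s)\|^2 .
\end{equation}
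For a stable $b_1$, $\rho_T=f^2\delta(s-m^2)$, where $f\equiv f^\perp_{b_1}$ is the transverse decay constant. The two-point function of $j^\mu$ determines
\begin{equation}
P_n=\int_0^{s_0}ds\,s^ne^{-s/M^2}\rho_T(s),\quad n=1,2 .
\label{eq:P}
\end{equation}
Here $P_1$ is the positive-parity sum rule in Eq.~(3.8) of Ref.~\cite{BB}, and $P_2=-\partial P_1/\partial(1/M^2)$. At leading order $\rho_T$ is dual to $1/(8\pi^2)$~\cite{BB}. The narrow-width parameters are
\begin{equation}
m^2=P_2/P_1,\qquad f^2=P_1e^{m^2/M^2}/m^2 .
\label{eq:mf}
\end{equation}
We write $\langle\cdots\rangle_n$ for the average with the probability measure $s^ne^{-s/M^2}\rho_T\,ds/P_n$. Note that $\langle s\rangle_1=m^2$ for every line shape.

Next we introduce the vacuum-to-$B$ correlation function
\begin{equation}
\Pi^{\mu\nu}=i\!\int\! d^4x\,e^{ik\cdot x}\langle0|{\rm T}\{j^\mu(x),J^\nu(0)\}|\bar B^0\rangle
\label{eq:corr}
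\end{equation}
and its projections $\Pi_a=\varepsilon^*_{\Lambda_a\mu}e^*_{a\nu}\Pi^{\mu\nu}$. Inserting a complete set of states shows that $\Pi_a$ has the spectral density $s\langle T,h_a\rangle$. Constant phases are dropped throughout, since only moduli will enter.

The projections must be free of kinematic singularities. The functions $\Pi_\pm$ are combinations of invariant amplitudes with coefficients $1$ and $\sqrt\lambda$, which are analytic for $|k^2|<s_-$. For $a=0,t$, write $\Pi^{\mu\nu}e^*_{a\nu}=C_1p^\mu+C_2k^\mu$. The identity $k_\mu\Pi^{\mu\nu}=0$ gives $C_1=-k^2C_2/(p\cdot k)$, and $p\cdot k\ne0$ in this disc. Since $p\cdot\varepsilon_0=\sqrt\lambda/(2\sqrt{k^2})$, the function $\Pi_a/\sqrt{k^2}$ has no kinematic singularity there. We use it in place of $\Pi_a$ for $a=0,t$. The four spectral densities are then
\begin{equation}
\rho_a=s^{n_a/2}\langle T,h_a\rangle,\quad n_\pm=2,\quad n_0=n_t=1 .
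\label{eq:rhoa}
\end{equation}

As in Refs.~\cite{KMO,CKV,DKV}, we assume a dispersion relation in $k^2$ and semi-local quark-hadron duality. For a weight $\Omega(s)$ analytic in $|s|\le s_0$, Cauchy's theorem turns $\int_0^{s_0}\Omega\rho_a\,ds$ into an integral over the circle $|s|=s_0$. Duality replaces the correlation function on that circle by its operator product expansion (OPE). This gives the sum rules
\begin{equation}
\int_0^{s_0}\!ds\,\Omega\,s^{n_a/2}\langle T,h_a\rangle
=\int_0^{s_0}\!ds\,\Omega\,\rho_a^{\rm OPE}.
\label{eq:LCSR}
\end{equation}
The choice $\Omega=e^{-s/M^2}$ is the usual Borel sum rule with continuum subtraction. At tree level, with the two-particle LCDAs $\phi_\pm$ of the $B$ meson, Appendix~\ref{appA} yields
\begin{align}
\rho_+^{\rm OPE}&=0,\qquad \rho_-^{\rm OPE}=f_Bm_B\,k_-\phi_-,\nonumber\\
\rho_0^{\rm OPE}&=\frac{f_Bm_B}{2\sqrt{q^2}}\Big[(m_B-k_-)\phi_++\frac{m_B^2+q^2-s}{\sqrt\lambda}\,\Phi\Big],\nonumber\\
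\rho_t^{\rm OPE}&=\frac{f_Bm_B}{2\sqrt{q^2}}\big[(m_B-k_-)\phi_++\Phi\big].
\label{eq:OPE}
\end{align}
Here $\Phi(\xi)=\int_0^\xi(\phi_+-\phi_-)d\xi'$, all three functions are evaluated at $\xi=k_-$, and
\begin{equation}
k_\pm=\frac{m_B^2+s-q^2\pm\sqrt\lambda}{2m_B}.
\label{eq:kpm}
\end{equation}
The bounds below do not use Eq.~\eqref{eq:OPE}, so they keep their form at any order in $\alpha_s$ and in the twist expansion.

{\it Lower bound.} We choose the weight $\Omega=\lambda^{1/4}e^{-s/(2M^2)}$, which is admissible because $s_0<s_-$, and define
\begin{equation}
L_a(q^2)=\int_0^{s_0}ds\,\lambda^{1/4}e^{-s/(2M^2)}\rho_a(s,q^2).
\label{eq:L}
\end{equation}
We call these the matched sum rules. Saturating them with a stable meson of helicity amplitudes $H_a$ gives
\begin{equation}
L_a=\lambda(m^2)^{1/4}e^{-m^2/(2M^2)}m^{n_a}fH_a,
\end{equation}
while $P_n=m^{2n}f^2e^{-m^2/M^2}$. The narrow-width prediction for $W_a$ is therefore
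\begin{equation}
W_a^{\rm NW}=\sqrt{\lambda(m^2)}\,|H_a|^2=|L_a|^2/P_{n_a}.
\label{eq:NW}
\end{equation}

For the actual spectrum, consider the functions
\begin{equation}
{\bf u}_a=s^{n_a/2}e^{-s/(2M^2)}T,\qquad {\bf w}_a=\lambda^{1/4}h_a,
\end{equation}
with the scalar product $({\bf u},{\bf w})=\int_0^{s_0}ds\,\langle{\bf u},{\bf w}\rangle$. Equations~\eqref{eq:P}, \eqref{eq:L} and \eqref{eq:W} state that
\begin{equation}
({\bf u}_a,{\bf u}_a)=P_{n_a},\ \ ({\bf u}_a,{\bf w}_a)=L_a,\ \ ({\bf w}_a,{\bf w}_a)=W_a .
\end{equation}
The vector ${\bf d}_a={\bf w}_a-(L_a/P_{n_a}){\bf u}_a$ is orthogonal to ${\bf u}_a$. Hence
\begin{equation}
W_a=W_a^{\rm NW}+({\bf d}_a,{\bf d}_a).
\label{eq:identity}
\end{equation}
So $R_a\equiv W_a/W_a^{\rm NW}\ge1$ whenever $L_a\neq0$. As all $c_a$ are nonnegative, we obtain our main result,
\begin{equation}
\frac{d\Gamma}{dq^2}\ \ge\ {\cal N}\sum_ac_a\frac{|L_a|^2}{P_{n_a}}\ =\ \frac{d\Gamma^{\rm NW}}{dq^2}.
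\label{eq:main}
\end{equation}
The ratio $R=\Gamma/\Gamma^{\rm NW}$ is at least one in every $q^2$ bin where the sum rules apply, for $\ell=e,\mu,\tau$.

No mass, width or phase of a resonance enters Eq.~\eqref{eq:main}, and any number of poles, channels and backgrounds is allowed. If ${\cal H}_s$ is built from multi-pion states, it also includes the $\omega$ width and the interference of identical pions in the $B_{\ell6}$ decay. A zero-width pole gives equality, so these inputs allow no larger constant.

Equation~\eqref{eq:identity} is exact for the hadronic integrals. Duality is needed only to calculate $L_a$ and $P_n$, and its errors are already present in the narrow-width prediction.

{\it Conventional weights.} The conclusion depends only mildly on our choice of $\Omega$. Let $L_a'=\int_0^{s_0}e^{-s/M^2}\rho_a\,ds$, with the same $M^2$ as in $P_n$. The narrow-width amplitude is now $H_a'=L_a'e^{m^2/M^2}/(m^{n_a}f)$. The Cauchy-Schwarz inequality gives
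\begin{equation}
|L_a'|^2\le W_a\int_0^{s_0}ds\,s^{n_a}\lambda^{-1/2}e^{-2s/M^2}\rho_T .
\end{equation}
With Eq.~\eqref{eq:mf}, this becomes
\begin{align}
R_a'&\equiv\frac{W_a}{\sqrt{\lambda(m^2)}|H_a'|^2}\ge\frac1{\langle g_{n_a}\rangle_1},
\label{eq:Rprime}\\
g_n(s)&=\Big(\frac{s}{m^2}\Big)^{n-1}\sqrt{\frac{\lambda(m^2)}{\lambda(s)}}\;e^{-(s-m^2)/M^2}.\nonumber
\end{align}
Define $\delta=\frac12\sum_\pm(s_\pm-s)^{-1}=(m_B^2+q^2-s)/\lambda$ and $\zeta=M^{-2}-\delta$. Then $0<d\delta/ds\le2\delta^2$, and
\begin{equation}
s\,g_2''/g_2=s\,(\zeta^2+d\delta/ds)-2\zeta .
\label{eq:concave}
\end{equation}
If this is negative throughout the window, Jensen's inequality gives $\langle g_2\rangle_1\le g_2(m^2)=1$, and so $R'_\pm\ge1$. The function $g_1$ is convex, because $(\ln g_1)''=d\delta/ds>0$. For a spectrum supported in $[s_1,s_0]$ it lies below its chord, which gives
\begin{equation}
\langle g_1\rangle_1\le\frac{(s_0-m^2)g_1(s_1)+(m^2-s_1)g_1(s_0)}{s_0-s_1}.
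\label{eq:chord}
\end{equation}

{\it Upper bound.} A component of $h_a$ orthogonal to $T$ raises the rate without changing any sum rule. An upper bound thus needs a further assumption. We use resonance dominance,
\begin{equation}
h_a(s,q^2)=r_a(s,q^2)\,T(s),
\label{eq:dom}
\end{equation}
which means that both currents produce the hadrons through the same propagator and decay vertex. The line shape $T(s)$ remains arbitrary. Then ${\bf w}_a=y_a{\bf u}_a$, and
\begin{equation}
R_a=\frac{\langle|y_a|^2\rangle_{n_a}}{|\langle y_a\rangle_{n_a}|^2},\quad
y_a=\frac{\lambda^{1/4}e^{s/(2M^2)}}{s^{n_a/2}}\,r_a .
\label{eq:var}
\end{equation}
Thus $R_a-1$ is the relative variance of $y_a$, and it has no term linear in the slope of $y_a$.

Suppose that $y_a$ has a constant phase, which we remove, and that $0<y_0\le y_a\le\kappa y_0$ on $[s_1,s_0]$. Averaging $(y_a-y_0)(\kappa y_0-y_a)\ge0$ gives $R_a\le(1+\kappa)z-\kappa z^2$, with $z=y_0/\langle y_a\rangle_{n_a}$. Maximizing over $z$ leads to the classical Kantorovich inequality,
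\begin{equation}
1\le R_a\le\frac{(1+\kappa)^2}{4\kappa}.
\label{eq:two}
\end{equation}

{\it Total rate.} The light-cone OPE does not reach small recoil. Under Eq.~\eqref{eq:dom}, however, the two-point sum rule alone constrains the rate integrated over all $q^2$. This applies to TFFs from any method. Let $\Gamma_3(s)$ be the three-body width for a stable meson of mass $\sqrt s$ and helicity amplitudes $fr_a(s,q^2)$. Equation~\eqref{eq:rate} gives $d\Gamma/ds=\rho_T\Gamma_3(s)/f^2$, so that
\begin{align}
R_{\rm tot}&\equiv\frac{\Gamma(s<s_0)}{\Gamma_3(m^2)}=\langle e^{\psi}\rangle_1,\\
\psi(s)&=\frac{s-m^2}{M^2}-\ln\frac s{m^2}+\ln\frac{\Gamma_3(s)}{\Gamma_3(m^2)} .\nonumber
\end{align}
We apply Jensen's inequality and then Taylor's theorem at $m^2$. The linear term averages to zero, and we find
\begin{equation}
R_{\rm tot}\ge\exp\Big\{\frac D2\min_{[s_1,s_0]}\Big[\frac1{s^2}+(\ln\Gamma_3)''\Big]\Big\},
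\label{eq:tot}
\end{equation}
where $D=\langle(s-m^2)^2\rangle_1$. Averaging $(s-s_1)(s_0-s)\ge0$ shows that $D\le(m^2-s_1)(s_0-m^2)$.

Therefore $R_{\rm tot}\ge1$ if $(\ln\Gamma_3)''\ge-1/s^2$. For example, the forms $\Gamma_3\propto s^\alpha(m_B-\sqrt s)^\gamma$ with $\alpha\le1$ and $\gamma\ge0$ satisfy this condition, because
\begin{equation}
\frac{d^2}{ds^2}\ln(m_B-\sqrt s)=\frac{m_B-2\sqrt s}{4s^{3/2}(m_B-\sqrt s)^2}
\end{equation}
is positive for $s<m_B^2/4$. By linearity, $R_{\rm tot}\ge1$ also holds for any positive combination of them.

\section{Numerical Analysis}\label{sec:analysis}

We take $m_B=5.28$~GeV and $f_B=0.190$~GeV. As in Ref.~\cite{Source}, we use $|V_{ub}|=3.82\times10^{-3}$, $\tau_{B^0}=1.512$~ps, $\tau_{B^+}=1.638$~ps and ${\cal B}(\omega\to\pi^+\pi^-\pi^0)=0.892$. The two-point analysis of Ref.~\cite{BB} uses $M^2=1$--$1.5~{\rm GeV}^2$ and $s_0=2.3$--$2.7~{\rm GeV}^2$. We choose
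\begin{equation}
M^2=1.5~{\rm GeV}^2,\quad s_0=2.6~{\rm GeV}^2,
\end{equation}
and restrict the LCSRs to $q^2\le8~{\rm GeV}^2$. At leading order,
\begin{equation}
P_1=0.01473~{\rm GeV}^4,\quad P_2=0.02151~{\rm GeV}^6 .
\end{equation}
This gives $m^2=1.46~{\rm GeV}^2$, so that $m$ is within $2\%$ of the measured mass. It also gives $f=0.163$~GeV, compared with $0.17$--$0.18$~GeV when radiative and condensate terms are included~\cite{BB}. Where a lower edge is needed, we use $s_1=(m_\omega+m_\pi)^2=0.85~{\rm GeV}^2$.

We first evaluate the bounds, which are collected in Table~\ref{tab:R}. The function $\delta$ increases with both $s$ and $q^2$. In GeV units it satisfies $0.035<\delta<0.155$, so that $0.51<\zeta<0.632$ and $d\delta/ds<0.049$. The right-hand side of Eq.~\eqref{eq:concave} is then below $2.6(\zeta^2+0.049)-2\zeta$. This convex function of $\zeta$ is negative at both ends of the interval, and hence $R'_\pm\ge1$.

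For $a=0,t$ we have $g_1(s_1)\le1.502$ and $g_1(s_0)\le0.546$. Equation~\eqref{eq:chord} gives $\langle g_1\rangle_1\le1.17$, or $R'_{0,t}\ge0.85$. If spectral strength is allowed down to the four-pion threshold, this becomes $0.74$.

For the upper bound, take $r_a$ independent of $s$. The modulus of $y_\pm$ decreases across the window, and
\begin{equation}
\kappa=\frac{s_0}{s_1}\,e^{-(s_0-s_1)/(2M^2)}\Big[\frac{\lambda(s_1)}{\lambda(s_0)}\Big]^{1/4}\le1.91 .
\end{equation}
For $a=0,t$, the factors $e^{s/(2M^2)}/\sqrt s$ and $\lambda^{1/4}$ vary by at most $10\%$ and $12\%$, so $\kappa\le1.24$. Equation~\eqref{eq:two} then gives
\begin{equation}
1\le R\le1.11 .
\end{equation}
A mass dependence of $r_a$ strong enough to make $\kappa=3$ would raise the upper limit only to $4/3$.

\begin{table}[t]
\footnotesize
\caption{Bounds on the ratio of the multi-body rate in the $1^+$ wave to the narrow-width rate, for $q^2\le8~{\rm GeV}^2$ and $s<2.6~{\rm GeV}^2$. They hold for every lepton flavor and line shape. For the $\omega\pi$ channel alone they are multiplied by $\eta$.}
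\label{tab:R}
\begin{tabular}{lll}
\hline
Weight & Further assumption & Result\\
\hline
Matched & none & $R\ge1$\\
Conventional & none & $R'\ge0.74$\\
Conventional & $s\ge s_1$ & $R'\ge0.85$\\
Matched & $s\ge s_1$, Eq.~\eqref{eq:dom}, $\partial_sr_a=0$ & $1\le R\le1.11$\\
\hline
\end{tabular}
\end{table}

We now compare with the ratio $0.37$ of Ref.~\cite{Source}, which has $\eta=1$. At large recoil, Table~\ref{tab:R} excludes a width effect of this size. For the total rate we have $D\le0.70~{\rm GeV}^4$. Equation~\eqref{eq:tot} then allows $R_{\rm tot}\le0.37$ only if $(\ln\Gamma_3)''<-2.8~{\rm GeV}^{-4}$ somewhere in the window. The three-body width would need a pronounced structure of its own, even though the resonance propagator has been removed from it.

The rate formula of Ref.~\cite{Source} can also be tested directly. As the width $\Gamma^0$ tends to zero, its line-shape factor obeys $|{\cal A}(s)|^2\to\pi m_{b_1}\Gamma^0\delta(s-m_{b_1}^2)$. Equations~(3) and (4) of that paper, as printed, then give
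\begin{equation}
\frac{d\Gamma}{dq^2}\to\frac1{\beta^2}\,
\frac{G_F^2|V_{ub}|^2q^2\sqrt\lambda}{192\pi^3m_B^3}\sum_{a=\pm,0}|H_a|^2,
\end{equation}
with $\beta=2p^*/m_{b_1}=0.564$. This is $3.1$ times the three-body rate, because the phase-space factor $\beta$ appears in the denominator instead of the numerator. We have not identified how the value $0.37$ arises. A ratio formed with this expression, however, does not isolate the effect of the width.

The enhancement found for the $K^*$ in Ref.~\cite{DKV} has the same sign as our correction. The two quantities are not identical, since the decay constant there is a Breit-Wigner parameter fitted to $\tau$ decays.

Finally, we estimate the right-hand side of Eq.~\eqref{eq:main} with the exponential LCDAs~\cite{GN},
\begin{equation}
\phi_+=\frac{\xi}{\lambda_B^2}e^{-\xi/\lambda_B},\quad
\phi_-=\frac{1}{\lambda_B}e^{-\xi/\lambda_B},
\end{equation}
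for which $\Phi=-\lambda_B\phi_+$. We take $\lambda_B=0.46\pm0.11$~GeV~\cite{BIK}. The smooth integrals in Eq.~\eqref{eq:L} are evaluated by Simpson's rule with step $0.65~{\rm GeV}^2$, and the results are listed in Table~\ref{tab:L}.

For the central $\lambda_B$, Eq.~\eqref{eq:NW} corresponds to $|V_1(0)|=0.23$, $|A(0)|=0.36$ and $|V_0(0)|=0.66$. The respective magnitudes are $0.20$, $0.25$ and $0.39$ in Ref.~\cite{Yang}, and $0.34$, $0.52$ and $0.56$ in Ref.~\cite{Source}. Our transverse TFFs lie between these results. Our $|V_0(0)|$ is higher than both, and it falls to $0.47$ at $\lambda_B=0.57$~GeV.

\begin{table}[t]
\footnotesize
\caption{Leading-order matched sum rules and the resulting $d{\cal B}^{\rm NW}/dq^2$ for $B^0$ with $m_\ell=0$. Each entry lists the values at $q^2=0,\,4,\,8~{\rm GeV}^2$.}
\label{tab:L}
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c}
\hline
$\lambda_B$ & $L_-$ & $\sqrt{q^2}L_0$ & $d{\cal B}^{\rm NW}/dq^2$\\
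(GeV) & (GeV$^5$) & (GeV$^5$) & ($10^{-5}\,$GeV$^{-2}$)\\
\hline
0.35 & 2.42, 2.27, 2.04 & 16.1, 14.6, 12.3 & 9.2, 8.0, 6.2\\
0.46 & 2.20, 2.13, 1.98 & 10.9, 10.0, 8.6 & 4.2, 4.0, 3.4\\
0.57 & 1.99, 1.96, 1.87 & 7.8, 7.2, 6.2 & 2.1, 2.2, 2.0\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\footnotesize
\caption{Leading-order estimates of the lower limit in Eq.~\eqref{eq:main}, integrated over $q^2<8~{\rm GeV}^2$, for light leptons. The branching fractions are in units of $\eta\times10^{-4}$.}
\label{tab:BR}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c}
\hline
$\lambda_B$ (GeV) & 0.35 & 0.46 & 0.57\\
\hline
$B^0\to\omega\pi^-\ell^+\nu_\ell$ & 6.3 & 3.1 & 1.7\\
$B^+\to\omega\pi^0\ell^+\nu_\ell$ & 3.4 & 1.7 & 0.9\\
$B^0\to\omega(\to\pi^+\pi^-\pi^0)\pi^-\ell^+\nu_\ell$ & 5.7 & 2.8 & 1.5\\
$B^+\to\omega(\to\pi^+\pi^-\pi^0)\pi^0\ell^+\nu_\ell$ & 3.1 & 1.5 & 0.8\\
\hline
\end{tabular}
\end{table}

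Simpson's rule in $q^2$ gives the partial branching fractions in Table~\ref{tab:BR}, where the $\omega$ is treated as narrow. The isovector component of $u\bar u$ has amplitude $1/\sqrt2$, so the $B^+$ widths are one half of the $B^0$ widths. The $B^+$ and $B^0$ four-body entries of Ref.~\cite{Source} differ only by the lifetimes and do not contain this relative factor.

The numbers in Tables~\ref{tab:L} and \ref{tab:BR} omit radiative and higher-twist corrections, which may be sizable, and they depend strongly on $\lambda_B$. They should be read as estimates and not as strict limits on the measured rates. The ratios in Table~\ref{tab:R} do not depend on the $B$-meson LCDAs.

\section{Summary}\label{sec:summary}

We have derived LCSRs for the four helicity form factors of $B\to\omega\pi$ in the $b_1(1235)$ wave, using a current that excludes the $\rho$. With weights matched to the two-point sum rule, the multi-body rate in this wave exceeds the narrow-width rate by the squared norm in Eq.~\eqref{eq:identity}. At large recoil this gives $R\ge1$ without a resonance model. With resonance dominance and mass-independent production amplitudes it gives $1\le R\le1.11$, to be compared with the reported value of about $1/3$.

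The bound for the total rate is conditional on resonance dominance and on the curvature of $\Gamma_3(s)$. The absolute $B_{\ell4}$ and $B_{\ell6}$ rates are given only at leading order, and any improved OPE for Eq.~\eqref{eq:corr} can be inserted in Eq.~\eqref{eq:main} without further change. The argument needs only a current that selects one partial wave, so it can also be applied to other broad resonances.

\appendix
\section{}\label{appA}

Here we derive Eq.~\eqref{eq:OPE}. With $p=m_Bv$, the two-particle matrix element is~\cite{GN,KMO}
\begin{align}
&\langle0|\bar d_\alpha(x)b_\beta(0)|\bar B^0\rangle
=-\frac{if_Bm_B}4\int_0^\infty d\xi\,e^{-i\xi v\cdot x}\nonumber\\
&\qquad\times\Big[(1+\slashed v)\Big(\phi_+-\frac{\phi_+-\phi_-}{2v\cdot x}\slashed x\Big)\gamma_5\Big]_{\beta\alpha}.
\end{align}
Since $\Phi(0)=\Phi(\infty)=0$, integration by parts replaces $(\phi_+-\phi_-)/(v\cdot x)$ by $i\Phi$. The massless $u$-quark propagator is $i\slashed l/l^2$ with $l=k-\xi v$, and $x_\rho$ acts on it as $-i\partial/\partial l^\rho$. We abbreviate $\varepsilon=\varepsilon^*_{\Lambda_a}$ and $e=e_a^*$, so that the interpolating vertex is $i\slashed\varepsilon\slashed k\gamma_5$. The derivative of the numerator $\slashed l$ does not contribute, because $\gamma^\rho\slashed\varepsilon\slashed k\gamma_\rho=4\varepsilon\cdot k=0$. Up to a constant phase,
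\begin{align}
\Pi_a&=\frac{f_Bm_B}4\int_0^\infty d\xi\Big[\frac{\phi_+K_1}{l^2}+\frac{\Phi K_2}{(l^2)^2}\Big],\\
K_1&={\rm Tr}[\slashed\varepsilon\slashed k\slashed l\slashed e(1-\gamma_5)],\nonumber\\
K_2&={\rm Tr}[\slashed l\slashed\varepsilon\slashed k\slashed l\slashed e(1-\gamma_5)\slashed v].\nonumber
\end{align}
For vectors in the plane of $v$ and $k$ we use light-cone components, with $a\cdot b=(a_+b_-+a_-b_+)/2$ and $v_\pm=1$. Then $k_\pm$ is given by Eq.~\eqref{eq:kpm}, $l_\pm=k_\pm-\xi$ and $q_\pm=m_B-k_\pm$.

For the transverse helicities, $\slashed\varepsilon$ and $\slashed e$ anticommute with all vectors in this plane. For two such vectors $a$ and $b$,
\begin{equation}
{\rm Tr}[\slashed\varepsilon\slashed e\slashed a\slashed b(1-\gamma_5)]=4(\varepsilon\cdot e)\,a_\pm b_\mp ,
\end{equation}
where the two signs label the two helicities and $|\varepsilon\cdot e|=1$. Reversing the sign of $\gamma_5$ interchanges them. Furthermore, $\slashed l\slashed k\slashed l=\slashed c$ with $c_\pm=l_\pm^2k_\mp$, so that $K_2={\rm Tr}[\slashed\varepsilon\slashed e\slashed c\slashed v(1+\gamma_5)]$. Apart from the common phase, $K_1=4k_\pm l_\mp$ and $K_2=4k_\pm l_\mp^2$. Thus
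\begin{align}
\Pi_\pm&=f_Bm_Bk_\pm\int_0^\infty d\xi\Big[\frac{\phi_+}{l_\pm}+\frac\Phi{l_\pm^2}\Big]\nonumber\\
&=f_Bm_Bk_\pm\int_0^\infty d\xi\,\frac{\phi_-(\xi)}{k_\pm-\xi},
\label{eq:PiT}
\end{align}
where the second line follows by parts.

For $a=0,t$ all vectors lie in the plane, and the $\gamma_5$ traces vanish. The components are $\varepsilon=(k_+,-k_-)/\sqrt{k^2}$, with $e=(-q_+,q_-)/\sqrt{q^2}$ for $a=0$ and $e=(q_+,q_-)/\sqrt{q^2}$ for $a=t$. Writing $e=(e_+,e_-)$ and using $\slashed l\slashed\varepsilon\slashed k\slashed l=-l^2\slashed\varepsilon\slashed k$, we find
\begin{align}
K_1&=2\sqrt{k^2}\,(l_+e_--l_-e_+),\nonumber\\
K_2&=2\sqrt{k^2}\,l^2(e_--e_+).
\end{align}
It follows that
\begin{align}
\frac{\Pi_a}{\sqrt{k^2}}=\frac{f_Bm_B}2\int_0^\infty\frac{d\xi}{l_+l_-}
\big[&\phi_+(l_+e_--l_-e_+)\nonumber\\
&+\Phi\,(e_--e_+)\big].
\label{eq:PiL}
\end{align}

The cut at small $s$ comes from the pole at $\xi=k_-$, where $l_+=k_+-k_-=\sqrt\lambda/m_B$. The pole at $\xi=k_+={\cal O}(m_B)$ lies outside the soft region described by the LCDAs and is dropped. Taking the discontinuities of Eqs.~\eqref{eq:PiT} and \eqref{eq:PiL}, with $q_--q_+=\sqrt\lambda/m_B$ and $q_-+q_+=(m_B^2+q^2-s)/m_B$, gives Eq.~\eqref{eq:OPE}.

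As a check, $\sqrt{q^2}\rho_0^{\rm OPE}$ and $\sqrt{q^2}\rho_t^{\rm OPE}$ coincide at $q^2=0$, as kinematics requires. Moreover, $\Pi_-$ contains the same convolution of $\phi_-$ as the tree-level transverse correlation function of Ref.~\cite{DiLiu}.

\begin{thebibliography}{99}
\bibitem{PDG} F.~Takahashi {\it et al.} (Particle Data Group), Int. J. Mod. Phys. A {\bf 41}, 2630011 (2026).
\bibitem{E852} M.~Nozar {\it et al.} (E852), Phys. Lett. B {\bf 541}, 35 (2002), arXiv:hep-ex/0206026.
\bibitem{Woss} A.~J.~Woss, C.~E.~Thomas, J.~J.~Dudek, R.~G.~Edwards and D.~J.~Wilson, Phys. Rev. D {\bf 100}, 054506 (2019), arXiv:1904.04136.
\bibitem{BESIII} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. Lett. {\bf 136}, 021801 (2026), arXiv:2407.20551.
\bibitem{ZengMa} Y.~Zeng and H.~Ma, arXiv:2611.25402.
\bibitem{Source} Y.-T.~Yang, H.-B.~Fu, X.~Zheng, J.-Q.~Chen and S.-B.~Wu, arXiv:2610.34840.
\bibitem{Yang} K.-C.~Yang, Phys. Rev. D {\bf 78}, 034018 (2008), arXiv:0807.1171.
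\bibitem{Sun} Y.-J.~Sun, Z.-G.~Wang and T.~Huang, arXiv:1106.4915.
\bibitem{Zeng} Zeng {\it et al.}, arXiv:2501.06737.
\bibitem{Zuo} Y.-B.~Zuo, M.-G.~Li, S.-Y.~Liang, W.-T.~Liu and X.-S.~Liu, arXiv:2603.25193.
\bibitem{KMO} A.~Khodjamirian, T.~Mannel and N.~Offen, Phys. Rev. D {\bf 75}, 054013 (2007), arXiv:hep-ph/0611193.
\bibitem{DiLiu} F.-Z.~Di and Y.-H.~Liu, arXiv:2504.13649.
\bibitem{BB} P.~Ball and V.~M.~Braun, Phys. Rev. D {\bf 54}, 2182 (1996), arXiv:hep-ph/9602323.
\bibitem{CKV} S.~Cheng, A.~Khodjamirian and J.~Virto, JHEP {\bf 05}, 157 (2017), arXiv:1701.01633.
\bibitem{DKV} S.~Descotes-Genon, A.~Khodjamirian and J.~Virto, JHEP {\bf 12}, 083 (2019), arXiv:1908.02267.
\bibitem{HKT} F.~Herren, B.~Kubis and R.~van Tonder, arXiv:2502.20960.
\bibitem{Lellouch} L.~Lellouch, Nucl. Phys. B {\bf 479}, 353 (1996).
\bibitem{Holder} M.~Benmerrouche, G.~Orlandini and T.~G.~Steele, Phys. Lett. B {\bf 356}, 573 (1995).
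\bibitem{Boot} D.~Karateev, S.~Kuhn and J.~Penedones, JHEP {\bf 07}, 035 (2020); J.~Albert, D.~Kosva and L.~Rastelli, arXiv:2606.19420.
\bibitem{KS} J.~G.~K\"orner and G.~A.~Schuler, Z. Phys. C {\bf 46}, 93 (1990).
\bibitem{GN} A.~G.~Grozin and M.~Neubert, Phys. Rev. D {\bf 55}, 272 (1997).
\bibitem{BIK} V.~M.~Braun, D.~Yu.~Ivanov and G.~P.~Korchemsky, Phys. Rev. D {\bf 69}, 034014 (2004).
\end{thebibliography}

\end{document}
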